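# Asymptotic Enumeration of Spanning Trees via Rooted Forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Lyons (2005) that the number of spanning trees of a large sparse graph grows at an exponential rate equal to the tree entropy of the local limit. The proof covers multigraphs of bounded average degree and random graphs of bounded expected average degree. It uses no estimate for return probabilities or for small eigenvalues. These are replaced by the fact that every spanning forest of a connected graph lies in a spanning tree. A similar count handles simple graphs with arbitrary degrees.

*Mathematics Subject Classification.* Primary 05C05, 60C05. Secondary 05C80.

*Key words and phrases.* Asymptotic complexity, tree entropy, rooted forests, random weak limit, determinant, Laplacian.

## 1. Introduction

Ever since Kirchhoff (1847), the number of spanning trees of a finite graph $G$ has been computed as a determinant. This number is the **complexity** of $G$, written $\tau(G)$. Although a determinant is a global quantity, the exponential growth rate of the complexity depends only on how the graph looks near a typical vertex. McKay (1983) showed this for regular graphs with few short cycles, and Lyons (2005) proved the general result. For instance, if finite connected graphs $G_n$ of bounded average degree approach an infinite transitive graph $G$ locally, then
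$$
\frac{\log\tau(G_n)}{|\mathsf V(G_n)|}\longrightarrow \log\deg_G(o)-\sum_{k\ge1}\frac{p_k(o;G)}{k},
$$
where $p_k(o;G)$ is the $k$-step return probability of simple random walk from a vertex $o$. In general, the local limit is a random rooted graph and one takes the expectation of the right-hand side, which Lyons named the **tree entropy**. Our aim is a short elementary proof of the full theorem (see Theorem 3.2).

Each term of the series is local, so the difficulty is to control its tail uniformly over finite graphs. Lyons (2005) does so by passing to a lazy walk and bounding its rate of convergence with an inequality of Nash type. A shorter route is provided by Lyons and Oveis Gharan (2018), who bound the spectral measure near $0$ by means of spectral embedding and then integrate to bound return probabilities. When the maximum degree is bounded, one can instead use Koch and Lück (2014), who count small eigenvalues by cutting a spanning tree into small pieces. Each of these routes requires a uniform estimate at the bottom of the spectrum, which must then be converted into control of the logarithm.

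We shall not need such an estimate. Let $\Delta$ be the Laplacian and $D$ the degree matrix of a connected graph with $v$ vertices and average degree $\bar d$. For $\epsilon>0$, the logarithm of $\det(\Delta+\epsilon D)$ is given by a version of the series above that converges geometrically. The same determinant counts rooted spanning forests. By completing each forest to a tree, we get, for $\epsilon\le1$,
$$
\epsilon\,\tau(G)\le\det(\Delta+\epsilon D)\le \tau(G)\,e^{\sqrt\epsilon\,(1+\bar d)\,v}
$$
(see Proposition 3.1). The theorem follows by letting $v\to\infty$ and then $\epsilon\downarrow0$.

The ingredients of this argument all have precedents. The forest expansion of the determinant is classical; see Kelmans and Chelnokov (1974) and Chaiken (1982). Borbényi, Csikvári and Luo (2021) use it to bound the number of forests in regular graphs, and Knill (2022) studies the ratio of rooted forests to rooted trees. Regularized determinants on the infinite limit graph appear in Lyons (2005, Section 4) and Lyons (2010). The closest precedent for our count is in Section 5 of Lyons (2005), which extends work of Burton and Pemantle (1993). There, in order to bound metric entropy, forests attached to a small boundary set are completed to trees. What we believe to be new is the use of such a completion to remove the regularization uniformly over finite graphs, so that the spectral estimate is no longer needed.

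Section 2 fixes notation and recalls the Matrix-Tree Theorem, the only result about graphs that we quote. The main theorem is proved in Section 3. Section 4, which is not needed for that proof, treats simple graphs of unbounded average degree.

## 2. Background

Graphs may have loops and multiple edges, and all degrees are finite. The vertex and edge sets of $G$ are $\mathsf V(G)$ and $\mathsf E(G)$. Let $A(x,y)$ be the number of edges joining $x$ and $y$, and put $\deg_G(x):=\sum_yA(x,y)$. It will not matter whether a loop contributes $1$ or $2$ to $A(x,x)$. Let $D$ be the diagonal matrix of degrees. The **Laplacian** is $\Delta:=D-A$, and **simple random walk** has transition matrix $P:=D^{-1}A$. Write $p_k(x;G):=P^k(x,x)$. For finite $G$, write $v(G)$ for the number of vertices and $\bar d(G)$ for the average degree.

If the edges carry positive weights, the Laplacian is defined in the same way, with $A(x,y)$ the total weight of the edges joining $x$ and $y$. The **Matrix-Tree Theorem** (see, e.g., Chaiken (1982)) states the following. Delete from the Laplacian of a finite weighted graph the row and column of any one vertex. The determinant of the remaining matrix is the sum, over all spanning trees, of the product of their edge weights.

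A **rooted forest** of a finite graph $G$ is a pair $(F,W)$, where $F\subseteq\mathsf E(G)$ has no cycles and $W$ contains exactly one vertex from each component of $(\mathsf V(G),F)$. Suppose that $G$ has positive degrees, and let $\epsilon>0$. Give the edges of $G$ weight $1$, and join a new vertex to each $x\in\mathsf V(G)$ by an edge of weight $\epsilon\deg_G(x)$. Spanning trees of the enlarged graph correspond bijectively to rooted forests of $G$, with $W$ the set of neighbors of the new vertex in the tree. Deleting the row and column of the new vertex, we obtain
$$
Z_\epsilon(G):=\det(\Delta+\epsilon D)=\sum_{(F,W)}\ \prod_{x\in W}\epsilon\deg_G(x). \tag{2.1}
$$

## 3. Asymptotic Complexity

For $\epsilon\ge0$ and a vertex $x$ of positive degree, put
$$
f_\epsilon(G,x):=\log\big((1+\epsilon)\deg_G(x)\big)-\sum_{k\ge1}\frac{p_k(x;G)}{k(1+\epsilon)^k}.
$$
Our first statement concerns a single finite graph and contains the whole idea of the proof.

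**Proposition 3.1.** *Let $G$ be a finite connected graph with $v\ge2$ vertices. For $0<\epsilon\le1$,*
$$
\log\epsilon\ \le\ \sum_{x\in\mathsf V(G)}f_\epsilon(G,x)-\log\tau(G)\ \le\ \sqrt\epsilon\,\big(1+\bar d(G)\big)\,v .
$$

*Proof.* We have $\Delta+\epsilon D=(1+\epsilon)D\,(I-zP)$ with $z:=1/(1+\epsilon)<1$. Since $P$ is stochastic, $\log\det(I-zP)=-\sum_{k\ge1}z^k\operatorname{tr}(P^k)/k$. Therefore
$$
\log Z_\epsilon(G)=\sum_{x}f_\epsilon(G,x). \tag{3.1}
$$
It remains to compare (2.1) with $\tau(G)$. The terms with $|W|=1$ give $Z_\epsilon(G)\ge\epsilon\,\tau(G)$, which is the lower bound.

For the upper bound, write $s:=\sqrt\epsilon$. Since $G$ is connected, we may choose for each rooted forest $(F,W)$ a spanning tree $T\supseteq F$. The set $S:=T\setminus F$ has $|W|-1$ edges, so $\epsilon^{|W|}\le s^{|S|}s^{|W|}$. The triple $(T,S,W)$ determines $(F,W)$. Summing over *all* spanning trees $T$, all $S\subseteq T$ and all $W\subseteq\mathsf V(G)$ thus gives
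$$
\begin{aligned}
Z_\epsilon(G)&\le\sum_T\ \sum_{S\subseteq T}s^{|S|}\sum_{W\subseteq\mathsf V(G)}\ \prod_{x\in W}s\deg_G(x)\\
&=\tau(G)\,(1+s)^{v-1}\prod_x\big(1+s\deg_G(x)\big)\ \le\ \tau(G)\,e^{s(1+\bar d(G))v}.
\end{aligned} \tag{3.2}
$$
This is the upper bound. ∎

We next recall the notion of convergence due to Benjamini and Schramm (2001). A **rooted graph** $(G,x)$ is a connected graph together with one of its vertices. For finite connected $G$, let $U(G)$ be the law of $(G,x)$ when $x$ is chosen uniformly. Let $\rho$ be a probability measure on rooted graphs. Finite graphs $G_n$ have **random weak limit** $\rho$ if, for every $R$ and every finite rooted graph $H$, the $U(G_n)$-probability that the ball of radius $R$ about the root is isomorphic to $H$ tends to the corresponding $\rho$-probability. When the $G_n$ are random, this convergence is required to hold in probability.

If $\rho$ is carried by infinite graphs and $\int\deg_G(x)\,d\rho<\infty$, then its **tree entropy**
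$$
\mathbf h(\rho):=\int\Big(\log\deg_G(x)-\sum_{k\ge1}\frac{p_k(x;G)}k\Big)\,d\rho(G,x)=\int f_0\,d\rho
$$
is well defined in $[-\infty,\infty)$.

The following is Theorem 3.2 of Lyons (2005), with convergence in $L^1$ in place of convergence in probability.

**Theorem 3.2.** *Let $G_n$ be finite connected graphs, possibly random, with $\mathbf E[\bar d(G_n)]\le d<\infty$ for all $n$. Suppose that they have a random weak limit $\rho$ carried by infinite graphs. Then $0\le\mathbf h(\rho)<\infty$ and*
$$
\lim_{n\to\infty}\mathbf E\left|\frac{\log\tau(G_n)}{v(G_n)}-\mathbf h(\rho)\right|=0 .
$$
*In particular, $v(G_n)^{-1}\log\tau(G_n)\to\mathbf h(\rho)$ in probability, and in the ordinary sense if the $G_n$ are not random.*

Besides Proposition 3.1, we need only some standard consequences of the definition of convergence. Call a function of rooted graphs **local** if, for some $R$, it depends only on the isomorphism type of the ball of radius $R$ about the root.

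**Lemma 3.3.** *Under the hypotheses of Theorem 3.2,*

(i) *$\int g\,dU(G_n)\to\int g\,d\rho$ in $L^1$ for every bounded local function $g$;*

(ii) *$\int\deg_G(x)\,d\rho\le d$;*

(iii) *$\mathbf E[1/v(G_n)]\to0$.*

*Proof.* Let $g$ depend on the ball of radius $R$. Let $q_n(H)$ and $q(H)$ be the probabilities, under $U(G_n)$ and $\rho$, of the countably many types $H$ of that ball. Both $q_n$ and $q$ sum to $1$, so the two integrals in (i) differ by at most $2\|g\|_\infty\sum_H\big(q(H)-q_n(H)\big)^+$. Each summand is at most $q(H)$ and tends to $0$ in probability. Dominated convergence gives (i).

For (ii), apply (i) to $\min\{\deg_G(x),M\}$ and let $M\to\infty$.

For (iii), apply (i) to the reciprocal of the number of vertices in the ball of radius $R$. This function is at least $1/v(G_n)$ on $G_n$ and at most $1/(R+1)$ on an infinite connected graph. Now let $R\to\infty$. ∎

*Proof of Theorem 3.2.* Write $X_n:=v(G_n)^{-1}\log\tau(G_n)$. We may assume that $v(G_n)\ge2$. Indeed, by Lemma 3.3(iii), the probability that $G_n$ has only one vertex tends to $0$. Replacing $G_n$ by a single edge on that event changes neither $X_n$ nor $\rho$, and increases $d$ by at most $1$.

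Fix $0<\epsilon\le1$, and write $\mathbf h_\epsilon(\mu):=\int f_\epsilon\,d\mu$. For a positive integer $M$, form $g_M$ from $f_\epsilon$ by replacing $\deg_G(x)$ in the logarithm with $\min\{\deg_G(x),M\}$ and keeping only the terms $k\le M$ of the series. Then $g_M$ is bounded and local. Since $\log^+t\le t$ and $\sum_{k\ge1}(1+\epsilon)^{-k}=1/\epsilon$, we have
$$
|f_\epsilon(G,x)-g_M(G,x)|\le\frac{\deg_G(x)+1/\epsilon}{M}. \tag{3.3}
$$
By Lemma 3.3(i) and (ii), it follows that $\mathbf h_\epsilon(\rho)$ is finite and that
$$
\limsup_{n\to\infty}\mathbf E\big|\mathbf h_\epsilon(U(G_n))-\mathbf h_\epsilon(\rho)\big|\le \frac{2(d+1/\epsilon)}{M}.
$$
As $M$ is arbitrary, the left-hand side is $0$. On the other hand, Proposition 3.1 gives
$$
\mathbf E\big|X_n-\mathbf h_\epsilon(U(G_n))\big|\le\sqrt\epsilon\,(1+d)+\log(1/\epsilon)\,\mathbf E[1/v(G_n)] .
$$
By Lemma 3.3(iii), we conclude that
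$$
\limsup_{n\to\infty}\mathbf E\big|X_n-\mathbf h_\epsilon(\rho)\big|\le\sqrt\epsilon\,(1+d). \tag{3.4}
$$

Now let $\epsilon\downarrow0$. Then $f_\epsilon\downarrow f_0$, so $\mathbf h_\epsilon(\rho)\downarrow\mathbf h(\rho)$ by monotone convergence. Since $X_n\ge0$, (3.4) forces $\mathbf h_\epsilon(\rho)\ge-\sqrt\epsilon\,(1+d)$. Hence $0\le\mathbf h(\rho)<\infty$, and (3.4) yields $\mathbf E|X_n-\mathbf h(\rho)|\to0$. ∎

**Remark 3.4.** The same proof works under a weaker hypothesis on the degrees, namely, that
$$
\omega(s):=\sup_n\mathbf E\int\log\big(1+s\deg_G(x)\big)\,dU(G_n)\longrightarrow0\qquad(s\downarrow0).
$$
This holds whenever the *logarithm* of the degree of a uniform vertex of $G_n$ is uniformly integrable. Omitting the last inequality of (3.2) replaces $\sqrt\epsilon\,d$ by $\omega(\sqrt\epsilon)$. Using $\log^+t\le\log(1+t)$ in (3.3) replaces $d/M$ by $\omega(1/M)$. Finally, the proof of Lemma 3.3(ii) gives $\int\log(1+s\deg_G(x))\,d\rho\le\omega(s)$, so that $\mathbf h(\rho)$ is still well defined.

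**Example 3.5.** The order $\sqrt\epsilon$ in Proposition 3.1 cannot be improved. For the cycle $C_n$, we have $\tau(C_n)=n$, while
$$
\frac{\log Z_\epsilon(C_n)}n\longrightarrow\int_0^1\log(2+2\epsilon-2\cos2\pi t)\,dt=\log\Big(1+\epsilon+\sqrt{2\epsilon+\epsilon^2}\Big).
$$
The last expression is asymptotic to $\sqrt{2\epsilon}$ as $\epsilon\downarrow0$.

## 4. Unbounded Average Degree

At the end of his Section 3, Lyons (2005) proves a normalized version of his theorem for expanding families. He also conjectures a bound on average return probabilities that would allow the expansion hypothesis to be dropped for simple graphs. That bound was established by Lyons and Oveis Gharan (2018), so the next theorem follows from their work. We show that it, too, can be obtained by counting forests.

**Theorem 4.1.** *Let $G_n$ be finite connected simple graphs with $v(G_n)\to\infty$. Suppose that $v(G_n)^{-1}\sum_xp_k(x;G_n)\to p_k$ for each $k\ge1$. Then*
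$$
\lim_{n\to\infty}\frac1{v(G_n)}\Big(\log\tau(G_n)-\sum_x\log\deg_{G_n}(x)\Big)=-\sum_{k\ge1}\frac{p_k}k .
$$

Give a rooted forest $(F,W)$ the weight $\prod_{x\in W}\deg_G(x)$, and let $a_k$ be the total weight of those with $k$ components. Thus $Z_\epsilon(G)=\sum_{k\ge1}a_k\epsilon^k$. We now complete the forests one edge at a time, by a double count of the kind that Pitman (1999) used for complete graphs.

**Lemma 4.2.** *If $G$ is a connected simple graph with $v$ vertices, then $a_k\le(v/k)^3a_{k-1}$ for $2\le k\le v$.*

*Proof.* For a nonempty proper subset $C$ of the vertices, let $\operatorname{vol}(C)$ be the sum of the degrees in $C$ and $b(C)$ the number of edges leaving $C$. Connectedness gives $b(C)\ge1$. Since $G$ is simple,
$$
\operatorname{vol}(C)\le|C|(|C|-1)+b(C)\le|C|^2\,b(C).
$$
Summing over the choices of roots, we have $a_k=\sum_F\prod_C\operatorname{vol}(C)$, where $F$ ranges over the spanning forests with $k$ components and $C$ over the components of $F$.

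Consider the rooted forests with $k-1$ components and one marked edge. Their total weight is $(v-k+1)a_{k-1}$. Deleting the marked edge leaves a forest with $k$ components, exactly one of which, $C$, has no root. To reverse this operation, one adds any of the $b(C)$ edges leaving $C$. Hence
$$
(v-k+1)\,a_{k-1}=\sum_F\Big(\prod_C\operatorname{vol}(C)\Big)\sum_C\frac{b(C)}{\operatorname{vol}(C)} .
$$
The inner sum is at least $\sum_C|C|^{-2}$, which is at least $k^3/v^2$ by convexity. Thus $v\,a_{k-1}\ge a_kk^3/v^2$. ∎

*Proof of Theorem 4.1.* Let $G$ be as in Lemma 4.2 with $v\ge2$. Then $a_1=2|\mathsf E(G)|\,\tau(G)\le v^2\tau(G)$ and, by induction,
$$
a_k\le a_1\,v^{3(k-1)}/(k!)^3 . \tag{4.1}
$$
For $0<\epsilon\le1$ and $t:=\epsilon^{1/3}v$, it follows that
$$
\epsilon\,\tau(G)\le Z_\epsilon(G)\le\epsilon\,a_1\sum_{j\ge0}(t^j/j!)^3\le v^2\,\tau(G)\,e^{3t}. \tag{4.2}
$$
Let $Y_n$ be the quantity whose limit is sought. By (3.1) and dominated convergence,
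$$
\frac1{v(G_n)}\Big(\log Z_\epsilon(G_n)-\sum_x\log\deg_{G_n}(x)\Big)\longrightarrow c_\epsilon:=\log(1+\epsilon)-\sum_{k\ge1}\frac{p_k}{k(1+\epsilon)^k}.
$$
Therefore (4.2) gives $c_\epsilon-3\epsilon^{1/3}\le\liminf Y_n\le\limsup Y_n\le c_\epsilon$. Letting $\epsilon\downarrow0$ and using monotone convergence finishes the proof. ∎

**Remark 4.3.** Eigenvalue bounds are now a consequence of the count. Let $G$ be as in Lemma 4.2, and let $0=\lambda_1<\lambda_2\le\dots\le\lambda_v$ be the eigenvalues of $I-P$. Then $Z_\epsilon(G)=\epsilon\,a_1\prod_{i\ge2}(1+\epsilon/\lambda_i)$. Comparing coefficients of $\epsilon^k$ gives $a_k/a_1\ge(\lambda_2\cdots\lambda_k)^{-1}\ge\lambda_k^{-(k-1)}$. Since $k!\ge(k/e)^{k-1}$, we deduce from (4.1) that
$$
\lambda_k\ge\Big(\frac{k}{ev}\Big)^3\qquad(2\le k\le v).
$$
This recovers, with a better constant, the bound of order $k^3/v^3$ due to Lyons and Oveis Gharan (2018).

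## References

Benjamini, I. and Schramm, O. (2001). Recurrence of distributional limits of finite planar graphs. *Electron. J. Probab.* **6**, no. 23.

Borbényi, M., Csikvári, P. and Luo, H. (2021). On the number of forests and connected spanning subgraphs. *Graphs Combin.* **37**, 2655–2678.

Burton, R. and Pemantle, R. (1993). Local characteristics, entropy and limit theorems for spanning trees and domino tilings via transfer-impedances. *Ann. Probab.* **21**, 1329–1371.

Chaiken, S. (1982). A combinatorial proof of the all minors matrix tree theorem. *SIAM J. Algebraic Discrete Methods* **3**, 319–329.

Kelmans, A. K. and Chelnokov, V. M. (1974). A certain polynomial of a graph and graphs with an extremal number of trees. *J. Combin. Theory Ser. B* **16**, 197–214.

Kirchhoff, G. (1847). Ueber die Auflösung der Gleichungen, auf welche man bei der Untersuchung der linearen Vertheilung galvanischer Ströme geführt wird. *Ann. Phys. Chem.* **72**, 497–508.

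Knill, O. (2022). The tree-forest ratio. arXiv:2205.10999.

Koch, H. and Lück, W. (2014). On the spectral density function of the Laplacian of a graph. *Expo. Math.* **32**, 178–189.

Lyons, R. (2005). Asymptotic enumeration of spanning trees. *Combin. Probab. Comput.* **14**, 491–522.

Lyons, R. (2010). Identities and inequalities for tree entropy. *Combin. Probab. Comput.* **19**, 303–313.

Lyons, R. and Oveis Gharan, S. (2018). Sharp bounds on random walk eigenvalues via spectral embedding. *Int. Math. Res. Not.* **2018**, 7555–7605.

McKay, B. D. (1983). Spanning trees in regular graphs. *European J. Combin.* **4**, 149–160.

Pitman, J. (1999). Coalescent random forests. *J. Combin. Theory Ser. A* **85**, 165–193.
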